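\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\rme}{{\mathrm{e}}}
\newcommand{\rmd}{{\mathrm{d}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Functional RG fixed-point functions at depinning with more than one component: exact solution for a particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The renormalized force correlator $\Delta$ of the functional RG (FRG) is known exactly at depinning for a particle pulled along a line. We obtain it for a particle with any number $N\ge2$ of components, pulled through a random network of channels with bounded pinning forces. At small mass $m$ the tensor $\Delta_{ij}$ factorizes, and its dependence on the transverse separation is carried by a single function with a linear cusp. We compute this function and its range $\ell$, amplitude included. For $N=2$ the fixed point changes when the longitudinal roughness exponent $\zeta$ crosses $4/3$. Below this value the function has a Gaussian tail and $\ell=1/m$. Above it the tail is algebraic and $\ell\sim m^{-3+3\zeta/2}\ln(1/m)$, much smaller than the transverse excursions of the particle. For $N\ge3$ the scaling of $\ell$ changes at $\zeta=1$.
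\end{abstract}

A domain wall or a contact line has one direction in which to move. A flux line in a superconductor, or a colloid on a rough substrate, has several, and can go around the obstacles it meets. For a displacement field with $N=1$ component the FRG describes depinning quantitatively \cite{review}. Its central object is the correlator $\Delta$ of the coarse-grained pinning force, which flows to a fixed point (FP) with a cusp.

Le Doussal and Wiese \cite{LW07} showed how to measure this function: one drags the system with a spring of stiffness $m^2$ and records the covariance of the spring force. They also solved the case of a particle ($d=0$) with $N=1$, where the FPs are classified by extreme-value statistics \cite{LW07,LW09}. The protocol has since been used in simulations \cite{RLW} and in experiments on contact lines and magnets \cite{exp}.

Much less is known for $N>1$, where Middleton's no-passing rule \cite{middleton} fails. Erta\c{s} and Kardar \cite{EK} argued that the longitudinal motion is that of $N=1$, using a correlator which does not depend on the transverse separation. Ref.~\cite{LW07} proposed to measure this dependence with two copies driven side by side in the same sample. This was done numerically for a particle with $N=2$ in Ref.~\cite{LW09}, which also stressed that a consistent FP was lacking. El\'ias, Kolton and Wiese \cite{EKW} confirmed the picture of Ref.~\cite{EK} for the longitudinal motion of a line. They described the transverse motion as an Ornstein--Uhlenbeck process, which gives $\Delta_{\perp\perp}\propto m^2\rme^{-m^2w}$ at zero transverse separation, and they questioned the neglect of the transverse argument. To our knowledge the dependence on this argument has not been derived at depinning, even for $d=0$.

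In this Letter we extend the $d=0$ solution of Ref.~\cite{LW07} to every $N$. We work with a directed model, which for $N=1$ reduces to the Weibull class of that paper and covers the range $0<\zeta<2$. We first state the FP and its consequences, and then give the proof. Tests in numerics and experiments are proposed at the end.

We consider parallel channels labelled by $y\in\mathbb Z^n$, $n=N-1$. The motion is quasi-static, at zero temperature. Time thus plays no role, and we use $t\in\mathbb R$ for the abscissa along a channel. The spring is centred at $(w,z)$, with $z\in\mathbb R^n$ fixed and $w$ slowly increasing. It exerts the longitudinal and transverse forces
\begin{equation}
f=m^2(w-t),\qquad g=m^2(z-y).
\end{equation}
Each channel carries two independent kinds of quenched disorder. \emph{Pins} form a Poisson process, in which those with threshold above $1-s$ have density $\alpha s^{\alpha-1}$, $\alpha>1$. The particle waits at a pin until $f$ reaches the threshold. \emph{Junctions} form, for each of the $2n$ unit vectors $e$, a Poisson process of points $(t,\omega)$ with unit density in the plane. A particle which passes a junction is diverted from $y$ to $y+e$ if
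\begin{equation}\label{junction}
\kappa f\le\omega\le\kappa f+r_e(g),\qquad r_e(g)=\tfrac12(1+g\cdot e)_+ .
\end{equation}
The mean slope of the path is therefore $g$. Since $f\simeq1$, the particle follows on average the direction of the spring force. The constant $\kappa\ge0$ measures how strongly the choice of path depends on the longitudinal force. At fixed force the paths form a coalescing network, as in models of river basins \cite{rivers}.

Let us start with one copy, and define
\begin{equation}
\zeta=2-\frac2\alpha,\qquad \rho=m^{-\zeta},\qquad \varepsilon=m^2\rho,\qquad H(x)=x^\alpha,\qquad h=H' .
\end{equation}
We write $1-\varepsilon\xi$ for the threshold of a pin and call $\xi$ its mark. Marks below $\xi$ have density $h(\xi)/\rho$. Let $1-\varepsilon x(t)$ be the force with which the particle leaves the abscissa $t$. Then $x$ grows with slope $1/\rho$, and drops to $\xi$ at each pin with $\xi<x$. It is a Markov process with generator $L/\rho$ and stationary density $\nu$,
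\begin{equation}\label{L}
L\psi(x)=\psi'(x)+\int_0^x\rmd\xi\,h'(\xi)[\psi(\xi)-\psi(x)],\qquad \nu=h\,\rme^{-H}.
\end{equation}
The channel $y(t)$ is an independent random walk with rates $r_e(g)$, of variance $\simeq1/(2m^2)$ per component.

When the well is at $w$, the particle rests at $t=w-m^{-2}+\rho X(w)$, under the force $f=1-\varepsilon X(w)$. Here $X(w)$ is the smallest $\tau>0$ such that the particle meets a pin with mark $\xi<\tau$ at $w-m^{-2}+\rho\tau$. The covariance
\begin{equation}
\tilde\Delta_\alpha(s)=\overline{X(w)X(w+\rho s)}^{\,c}
\end{equation}
does not depend on $m$. It is the $N=1$ Weibull FP computed in Refs.~\cite{LW07,LW09}.

We now drive two copies through the same sample, with wells at transverse positions $z$ and $z+b$. Primes refer to the second copy. The pair $(x,x',y,y')$ is a Markov process in $t$. All its variables are confined, and from any state the copies can reach a common pin in a given channel, which erases their memory. Hence there is a unique stationary state. For $b=0$ the copies never separate again, so any two orbits merge, as observed numerically for a particle in Ref.~\cite{LW07}. Following that paper, we define $\Delta(w'-w,b)$ as the stationary covariance matrix between the force $(f,g)$ on the first copy, with its well at $w$, and the force $(f',g')$ on the second, with its well at $w'$.

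To state the result we need
\begin{equation}\label{scales}
M=\Big(\frac{m^2}{2\pi}\Big)^{n/2},\qquad
p=\begin{cases}(\pi\rho)^{-1/2},& n=1,\\ \pi/\ln\rho,& n=2,\\ p_n,& n\ge3,\end{cases}
\qquad \lambda=\rho\,\varepsilon\,p ,
\end{equation}
where $p_n$ is the probability that a simple random walk on $\mathbb Z^n$ never returns to its starting point. As $m\to0$, $\lambda$ vanishes like a power of $m$ for $\zeta<\zeta_c$ and diverges like a power for $\zeta>\zeta_c$, up to a logarithm, with
\begin{equation}
\zeta_c=\tfrac43\quad(N=2),\qquad \zeta_c=1\quad(N\ge3).
\end{equation}
We call regime I the case $\zeta<\zeta_c$ or $\kappa=0$, and regime II the case $\zeta>\zeta_c$ and $\kappa>0$.

Our main result is the following. Set $b=\ell a$, with $\ell$ given below, and let $m\to0$ at fixed $a\neq0$ and $s$. Then, with $i,j$ labelling the transverse components,
\begin{align}
\Delta_{\parallel\parallel}(\rho s,b)&=\varepsilon^2\big[\tilde\Delta_\alpha(s)\,q(a)+o(1)\big],\label{res1}\\
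\Delta_{ij}(w,b)&=\tfrac12m^2\big[\delta_{ij}\,\rme^{-m^2|w|}\,q(a)+o(1)\big],\qquad
\Delta_{\parallel i}(w,b)=o(\varepsilon m).\label{res2}
\end{align}
The function $q$ is the limiting probability that both copies use the same channel. For $N=2$ in regime I,
\begin{equation}\label{q1}
\ell=\frac1m,\qquad \frac1{q(a)}=1+|a|\,\rme^{a^2/2}\int_{-|a|}^\infty\rmd v\,\rme^{-v^2/2}.
\end{equation}
In all other cases, with $|a|_1=\sum_i|a_i|$,
\begin{equation}\label{q2}
q(a)=\frac1{1+|a|_1},\qquad
\ell=\frac{M}{m^2}\times\begin{cases}2n,&\text{regime I, }N\ge3,\\[4pt]
\dfrac{I}{\kappa K}\,\dfrac{\ln\lambda}{\lambda},&\text{regime II, }N\ge2.\end{cases}
\end{equation}
The constants are $I=\int\nu^2h\,\rmd x=\alpha^2\,\Gamma(1+\zeta)/2^{1+\zeta}$, $K=1$ for $N\ge3$, and for $N=2$
\begin{equation}\label{K}
K=2\int_{0<x<x'}\rmd x\,\rmd x'\,\frac{h(x)h(x')}{\sqrt{x'-x}}\;\rme^{H(x)-2H(x')}.
\end{equation}

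Several features are worth noting. The correlator has a linear cusp in the transverse direction, in addition to the longitudinal one. The same function $q$ governs the longitudinal and the transverse forces, although their longitudinal ranges, $\rho$ and $m^{-2}$, differ. The transverse excursions of one copy are always of order $1/m$, whereas $\ell\sim m^{-\zeta_\ell}$ up to logarithms, with (for $\kappa>0$)
\begin{equation}\label{zl}
\zeta_\ell=\min\big(1,\,3-\tfrac32\zeta\big)\quad(N=2),\qquad
\zeta_\ell=3-N-(2\zeta-2)_+\quad(N\ge3).
\end{equation}
Thus the transverse argument of $\Delta$ can never be dropped on the scale of the excursions. Except in case (\ref{q1}), one transverse exponent does not suffice to rescale $\Delta$: its amplitude and its range involve different lengths.

The mechanism is simple. Two copies which stay apart over a length $\rho$, an event of probability $\sim p$, are stopped by different pins. They come back with forces which differ by $\sim\varepsilon$, and the junctions then split them at a rate $\sim\kappa\varepsilon$. The parameter $\lambda$ compares this rate with the rate at which they find a common pin. For $\lambda\to0$ the effect is irrelevant, and for $N=2$ the copies behave as a sticky pair of ordered walkers, of the kind known from the Brownian net \cite{sticky}. Indeed, the function in (\ref{q1}) is the weight at zero of the sticky Ornstein--Uhlenbeck process of Eberle and Zimmer \cite[Example 1]{EZ}, found there in the study of couplings of diffusions. For $\lambda\to\infty$ the copies pass through each other many times before they lock. For $N=2$ the probability that $y'-y$ and $b$ have opposite signs tends to $0$ in regime I, and to $(1-q)/2$ in regime II.

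We now prove these statements, in seven steps. The only tool, apart from standard facts on random walks \cite{walks}, is that the generator applied to a test function has zero stationary average. We write $\av{A;B}$ for the stationary average of $A$ times the indicator of $B$, and
\[
D=y'-y,\qquad q_m=\mathrm{Prob}(D=0),\qquad x_-=\min(x,x'),\qquad x_+=\max(x,x'),\qquad \eta=x_+-x_- .
\]
The symbol $\lesssim$ means $\le$ up to a constant independent of $m$, and $\preceq$ allows in addition a power of $\Lambda=\ln(1/m)$. In all cases $m^2|b|\lesssim M$. By the one-copy laws, the event that $x_+>\Lambda$, or that a component of $g$ or $g'$ exceeds $1/2$ in modulus, has probability smaller than any power of $m$. This remains true with any weight $\rme^{Cx_+}$. Our test functions are bounded by such a weight times a power of $1/m$, so we discard this event throughout.

For $D\ne0$ the copies see independent disorder. Then $(x,x')$ has generator $L_2/\rho$, with $L_2=L\otimes1+1\otimes L$, and $D$ jumps by $e$ at the rate
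\begin{equation}\label{free}
r_e(g')+r_{-e}(g)=1+\tfrac12m^2(b-D)\cdot e .
\end{equation}
For $D=0$ they share the pins, and a mark $\xi$ maps $(x,x')$ to $(\min(x,\xi),\min(x',\xi))$. They separate when a junction acts on only one of them. Comparing the intervals (\ref{junction}), one finds that $D$ jumps to $e$ at the rate
\[
c_e=\tfrac12\gamma+\beta_e+\max\big(\tfrac12\gamma,|\beta_e|\big),\qquad \gamma=2\kappa\varepsilon\eta,\qquad \beta_e=\tfrac12m^2\,b\cdot e .
\]
We shall use that $\gamma=o(1)$, that $c_e=2(\beta_e)_+$ when $\eta=0$, and that
\begin{equation}\label{ce}
\tfrac12\gamma\le c_e-2(\beta_e)_+\le\gamma,\qquad |c_e-\gamma|\le m^2|b| .
\end{equation}

(i) We first collect the properties of the \emph{free walk}, which has the rates (\ref{free}) at every site including $0$, cut off where they become negative. Let $A_0$ be its generator, $T$ its hitting time of $0$, and $k_t(D)$ the probability to be at $0$ after a length $t$ when started at $D$. It is reversible. Its stationary law $\pi_0$ is a product of Ehrenfest weights, asymptotically Gaussian with mean $b$ and variance $m^{-2}$ per component, so $\pi_0(0)\simeq M\rme^{-m^2|b|^2/2}$.

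Up to the length $t_1=\rho\Lambda^2$, a free walk started at $0$ or $e$ is equivalent to the simple random walk with unit rates. Indeed, for a path with $\mathcal N$ jumps the logarithm of the likelihood ratio is
\[
\tfrac12m^2\Big[b\cdot D-\tfrac12|D|^2\Big]^{\rm end}_{\rm start}+\tfrac14m^2\mathcal N+O\big(\mathcal Nm^4(|b|^2+\max|D|^2)\big).
\]
Outside an event smaller than any power of $m$, $\mathcal N\preceq\rho$ and $\max|D|\preceq\sqrt\rho$. The logarithm is then $\preceq m\sqrt\rho$, and tends to zero. The classical estimates therefore apply: for $t\le t_1$ one has $k_t(0)\lesssim(1+t)^{-n/2}$, and $P_e(T>t)\lesssim(1+t)^{-1/2}$ if $n=1$. Moreover
\begin{equation}\label{tail}
\frac{P_e(T>\rho s)}p\to\begin{cases}s^{-1/2},&n=1,\\1,&n\ge2,\end{cases}
\qquad \frac{P_e(T>\rho s)}p\lesssim1+s^{-1/2}.
\end{equation}

We also need $U_e=E_e[T]$. Reversibility of the walk killed at $0$ shows that $\pi_0(0)(1+\beta_e)U_e$ is the probability that the stationary walk starts away from $0$ and first enters $0$ from $e$. For $n=1$ this is the weight of a half-line under $\pi_0$. For $n\ge2$ and $b=0$ it tends to $1/2n$, by symmetry. Switching on $|b|\lesssim m^{n-2}$ does not change this limit. The initial law changes by $o(1)$ in total variation, and the path up to $T$ by a relative entropy $\lesssim m^4|b|^2E_{\pi_0}[T]$. Now $\pi_0(0)E_{\pi_0}[T]=\int_0^\infty[k_t(0)-\pi_0(0)]\rmd t=o(m^{-2})$, because $k_\rho(0)\to0$ and the spectral gap is of order $m^2$. The entropy is thus $o(m^{n-2})$. In summary,
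\begin{equation}\label{U}
U_e\simeq\frac{\rme^{a^2/2}}m\int_{-ae}^\infty\rmd v\,\rme^{-v^2/2}\quad\text{in case (\ref{q1})},\qquad
U_e\simeq\frac1{2nM}\quad\text{in case (\ref{q2})}.
\end{equation}

(ii) Let $J_e=\av{c_e;D=0}$ be the stationary flux from $0$ to $e$. The test function $E_D[T]$ gives
\begin{equation}\label{kac}
1-q_m=\sum_eJ_eU_e+o(1),
\end{equation}
whence $J_e\lesssim M$. Next take $\chi(D)=E_D[\rme^{-T/\rho}]$. It satisfies $\chi(0)=1$ and $A_0\chi=\chi/\rho$ for $D\ne0$. By (\ref{tail}), $1-\chi(e)$ is of exact order $p$. Stationarity gives
\begin{equation}\label{Q}
Q:=\av{\chi;D\neq0}=\rho\sum_eJ_e[1-\chi(e)]\lesssim Q_0:=\rho\,p\,M\to0 .
\end{equation}
Thus $\chi$ differs from the indicator of $D=0$ by $Q$ in mean. The drift of $\chi$ has mean zero and is positive exactly when $D\ne0$, so its mean modulus is $2Q/\rho$. Therefore
\[
\av{(\chi(D_t)-\chi(D_0))^2}=2\av{\chi(D_0)[\chi(D_0)-\chi(D_t)]}\le4tQ/\rho .
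\]
It follows that, for every fixed $R$,
\begin{equation}\label{frozen}
\sup_{0\le t\le R\rho}\mathrm{Prob}\big(1_{D_t=0}\ne1_{D_0=0}\big)\to0 .
\end{equation}

(iii) This already implies the factorization. Up to an error which vanishes as $R\to\infty$, $X(w)$ and $X'(w+\rho s)$ are determined by the pins with marks below $R$ which the copies meet in a window of length $R\rho$. Compare with the process in which these pins are shared throughout the window if $D=0$ at its start, and are independent otherwise. The two differ only if such a pin occurs where the indicator of $D=0$ has changed. These pins have density at most $2h(R)/\rho$, so by (\ref{frozen}) this has vanishing probability. The one-copy laws do not depend on $m$ and have all moments. Hence the covariance is $q_m\tilde\Delta_\alpha(s)+o(1)$, which is (\ref{res1}) once $q_m\to q$ is known. Since $x(t)$ is likewise determined by the pins in a window preceding $t$, we also obtain
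\begin{equation}\label{xlaw}
\mathrm{Prob}(D=0,\,x\in\rmd x)-q_m\,\nu(x)\rmd x\to0\quad\text{in total variation}.
\end{equation}

In the transverse force we may replace the resting point by the abscissa $w-m^{-2}$. The error has root mean square $\lesssim m^2\sqrt\rho=o(m)$. The processes $x$ and $y'$ have autonomous rates and no common jumps, so they are independent, as are $x'$ and $y$. This gives $\Delta_{\parallel i}=o(\varepsilon m)$. The drift of $g$ is $-m^2g$. Simultaneous jumps of $y$ and $y'$ occur only at $D=0$, at the rate $1+o(1)$ per axis. The test function $g_ig'_j$ then gives $2m^2\av{g_ig'_j}=m^4\delta_{ij}[q_m+o(1)]$. The linear drift propagates this covariance with the factor $\rme^{-m^2|w|}$, which proves (\ref{res2}). It remains to find the limit of $q_m$.

(iv) Consider regime I. By (\ref{ce}),
\begin{equation}\label{JI}
J_e=m^2(b\cdot e)_+\,q_m+O\big(\kappa\varepsilon\av{\eta;D=0}\big).
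\end{equation}
To bound the last term, let $\theta(x)=\rme^{H(x)}\int_x^\infty\rme^{-H}$. It obeys $\theta'-h\theta=-1$, and $\theta\le1$ since $H$ is convex. Take the test function $\chi(D)\Psi$, with $\Psi=\int_{x_-}^{x_+}\theta$. At $D=0$ a mark $\xi$ removes the part of the interval $(x_-,x_+)$ which lies above $\xi$. The drift of $\Psi$ there is thus $\rho^{-1}\int_{x_-}^{x_+}(\theta'-h\theta)=-\eta/\rho$, and jumps of $D$ can only lower $\chi$. For $D\ne0$ the drift of $\chi\Psi$ is $\chi(\Psi+L_2\Psi)/\rho\preceq\chi/\rho$. Hence $\av{\eta;D=0}\preceq Q_0$.

The error in (\ref{JI}) is then $\preceq\kappa\varepsilon Q_0=\kappa\lambda M$, and is $o(M)$. Eq.~(\ref{kac}) becomes
\[
1-q_m=q_m\sum_em^2(b\cdot e)_+U_e+o(1).
\]
With (\ref{U}) this yields (\ref{q1}), and (\ref{q2}) in regime I.

(v) From now on we are in regime II. There $\alpha>2$, $\lambda$ diverges like a power, and $m^2|b|=o(M)$. We call the pair \emph{in phase} if $\eta=0$, and \emph{locked} if in addition $D=0$. It gets into phase only on a common pin which stops both copies. It falls out of phase only when one copy is stopped while $D\ne0$. The two rates must be equal,
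\begin{equation}\label{G}
G:=\frac1\rho\av{h(x_-);D=0,\eta>0}=\frac2\rho\av{h(x);D\neq0,\eta=0}.
\end{equation}
We evaluate both sides, and find them to be of order $G_0:=Mp\ln\lambda/\lambda$.

The right side is the easier one. A locked pair separates towards $e$ at the rate $m^2(b\cdot e)_+$. It then falls out of phase if $T>\rho\tau$, where $\rho\tau$ is the distance to the first pin which stops one of the copies. Given $x$, this distance is independent of the walk, and $\mathrm{Prob}(\tau>s|x)=\rme^{-2[H(x+s)-H(x)]}$. Thus, up to negligible terms,
\begin{equation}\label{loss0}
G=\sum_em^2(b\cdot e)_+\int\mathrm{Prob}(\text{locked},\,x\in\rmd x)\;E\big[P_e(T>\rho\tau)\,\big|\,x\big].
\end{equation}
The measure in (\ref{loss0}) is bounded by $\nu(x)\rmd x$, under which $(1+\tau^{-1/2})\rme^{3(x+\tau)}$ has a finite mean. Weighting each event with $\rme^{3(x+\tau)}$ and using (\ref{tail}), we get
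\begin{equation}\label{source}
\av{h(x)\rme^{3x};D\ne0,\eta=0}\lesssim\rho\,m^2|b|\,p\lesssim Q_0 .
\end{equation}
We show in (vi) that $\Omega:=\mathrm{Prob}(D=0,\eta>0)\to0$. By (\ref{xlaw}), the measure in (\ref{loss0}) then approaches $q_m\nu(x)\rmd x$. For $n=1$, the mean of $\tau^{-1/2}$ under $\nu$ is the constant (\ref{K}). Dominated convergence and the definition of $\ell$ give
\begin{equation}\label{loss}
G=m^2|b|_1\,p\,[Kq_m+o(1)]=\frac I\kappa\,G_0\,\big[\,|a|_1q_m+o(1)\big].
\end{equation}

(vi) Two bounds are needed for the left side of (\ref{G}). The first controls large $x$. For $W=\rme^{3x}$, Eq.~(\ref{L}) gives $LW\le-2W+C$ with a constant $C$. Use the test function $\chi(D)[W(x)+W(x')]1_{\eta>0}$. The drift of $\chi$ is at most $\chi/\rho$. Getting into phase lowers the function, and falling out of phase contributes $\lesssim Q_0/\rho$ by (\ref{source}). Hence $\av{\chi\rme^{3x_+};\eta>0}\lesssim\av{\chi;\eta>0}+Q_0$. The states with $\eta=0$ and $D\ne0$ are covered by (\ref{Q}) for $x\le1$ and by (\ref{source}) for $x>1$. Altogether,
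\begin{equation}\label{mom}
\av{\chi\,\rme^{3x_+};\text{not locked}}\lesssim Q_0+\Omega .
\end{equation}

The second bound controls small $\eta$. Let $v(x)=\exp\int_0^x\min(h-2,1)$. It is of exact order $\rme^x$, and $v'-hv\le-2v$. Let $\varphi(\eta)=1/(1+\lambda\eta)$ for $0<\eta<\eta_1$, and $\varphi=0$ otherwise. We take $\eta_1\le1$ or $\eta_1=\infty$. The drift of the test function $\chi(D)\varphi(\eta)v(x_-)$, multiplied by $\rho$, has three parts.
\begin{itemize}
\item Jumps of $D$ give $\chi\varphi v$ for $D\ne0$. At $D=0$ they give at most $-c\,\lambda\eta\,\varphi v$ with $c>0$, by (\ref{ce}) and since $\rho\gamma p=2\kappa\lambda\eta$.
\item The growth of $x_-$, together with the loss of the current value whenever a pin stops a copy, gives at most $\chi\varphi\,(v'-hv)\le-2\chi\varphi v$.
\item The value after such a pin contributes only if exactly one of $x,x'$ is replaced by the mark $\xi$. Since $\alpha>2$, the density of $\xi$ is at most $h'(x_+)$. This part is $\lesssim\chi\,h'(x_+)\,\rme^{x_+}\int_0^{x_+}\varphi$, and it vanishes for a locked pair.
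\end{itemize}
For $D\neq0$ the first two parts have a non-positive sum. Averaging and using (\ref{mom}), we find
\begin{equation}\label{small}
\av{\rme^{x_-};D=0,\,0<\eta<\eta_1}\lesssim(Q_0+\Omega)\,\frac{\ln[1+\lambda\min(\eta_1,1)]}{\lambda},
\end{equation}
with a constant independent of $\eta_1$. Take first $\eta_1=\infty$. The left side is then at least $\Omega$, and $\ln\lambda/\lambda\to0$. Therefore
\begin{equation}\label{apriori}
\Omega\lesssim\rho\,G_0\to0,\qquad G\lesssim G_0 .
\end{equation}
Take next $\eta_1=\lambda^{\sigma-1}$, with a small fixed $\sigma>0$. Then (\ref{small}) shows that the range $\eta<\eta_1$ contributes $\lesssim\sigma G_0$ to the left side of (\ref{G}).

(vii) We finally compute the contribution $G_>$ of $\eta>\eta_1$. Let $\psi=h(x_-)\,\eta^{-1}1_{\eta>\eta_1}$, cut off smoothly between $x_+=\Lambda$ and $x_+=\Lambda+1$. Both $|\psi|$ and $|L_2\psi|$ are $\preceq1/\eta_1$, because $\eta$ is constant between jumps. The mean of $\psi$ under $\nu\otimes\nu$ is $\psi_0=2I\ln(1/\eta_1)+O(1)$. Define
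\begin{equation}\label{Phi}
\Phi(x,x',D)=\int_0^\infty\rmd t\;k_t(D)\;\rme^{tL_2/\rho}(\psi-\psi_0),\qquad
\Big(A_0+\frac{L_2}\rho\Big)\Phi=-(\psi-\psi_0)1_{D=0}.
\end{equation}
After a length $\rho s$, a copy has forgotten its initial $x$ with probability at least $1-\rme^{-H(s)}$. Thus $\rme^{sL_2}$ reduces the supremum of a centred function by a factor $\lesssim\rme^{-H(s)}$, and only $t\le t_1$ matters in (\ref{Phi}).

Decomposing at $T$ gives $\int_0^{t_1}k_t(D)\rmd t\le\int_0^{t_1}k_t(0)\rmd t\preceq1/p$. By reversibility $k_t(0)$ decreases with $t$, so the same decomposition gives $k_t(0)-k_t(e)\le k_t(0)P_e(T>t)\lesssim1/(1+t)$. This difference has a non-negative integral over $[0,t_1]$, hence $\int_0^{t_1}|k_t(0)-k_t(e)|\rmd t\preceq1$. With $\nabla_e\Phi=\Phi(x,x',e)-\Phi(x,x',0)$ we conclude that
\begin{equation}\label{Phibounds}
|\Phi|,\ |L_2\Phi|\preceq\frac1{p\,\eta_1},\qquad|\nabla_e\Phi|\preceq\frac1{\eta_1}.
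\end{equation}

Now use the test function $\Phi\,1_{\eta>0}$. Its drift vanishes when $D\ne0$ and $\eta>0$, by (\ref{Phi}). The events in which the pair falls out of phase contribute at most $G\sup|\Phi|$. At $D=0$ and $\eta>0$, the motion of $(x,x')$ gives a drift $\preceq1/(\rho p\eta_1)$, since its generator differs from $L_2/\rho$ only by jumps of rate $\preceq1/\rho$. The jumps of $D$ give $\sum_ec_e\nabla_e\Phi$. Here we insert $c_e=\gamma(1+\beta_e)+O(m^2|b|)$, and Eq.~(\ref{Phi}) at $D=0$, which reads
\[
\sum_e(1+\beta_e)\nabla_e\Phi=-(\psi-\psi_0)-L_2\Phi/\rho .
\]
Collecting the terms, and using (\ref{apriori}) and (\ref{Phibounds}),
\begin{equation}\label{key}
\big|\av{\gamma(\psi-\psi_0);D=0}\big|\preceq\frac{G+\Omega/\rho}{p\,\eta_1}+\frac{M\Omega}{\eta_1}\lesssim\frac{G_0}{p\,\eta_1}=\lambda^{-\sigma}M\ln\lambda .
\end{equation}
Since $\lambda^{-\sigma}$ beats any power of $\Lambda$, the left side is $o(M\ln\lambda)$.

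By construction $\av{\gamma\psi;D=0}=2\kappa\varepsilon\rho\,G_>$. By (\ref{ce}), $J_e=\av{\gamma;D=0}+o(M)$ for every $e$. Eqs.~(\ref{U}) and (\ref{kac}) then give $\av{\gamma;D=0}=M[1-q_m+o(1)]$. As $M\ln\lambda=\varepsilon\rho\,G_0$, Eq.~(\ref{key}) becomes
\[
G_>=\frac I\kappa\,G_0\,\big[(1-\sigma)(1-q_m)+o(1)\big].
\]
We add the contribution of $\eta<\eta_1$, let $m\to0$ and then $\sigma\to0$, and compare with (\ref{loss}). The result is $1-q_m-|a|_1q_m\to0$, which is (\ref{q2}) in regime II. For $N=2$, the probability that $D$ has the sign of $e$ is $J_eU_e+o(1)$, by the argument which gave (\ref{kac}). The values of $J_e$ found in (iv) and above then yield the statement on the order of the copies. This completes the proof.

The solution has limits. It does not cover the marginal value $\zeta=\zeta_c$ for $\kappa>0$, the Gumbel and Fr\'echet classes, or manifolds with $d>0$. The model is directed and its paths merge exactly, and we have not shown that a smooth potential has the same FP. For $N\ge3$, where $\ell$ does not exceed the order of the channel spacing and $q$ retains the lattice anisotropy, we expect the discreteness to matter. Ref.~\cite{LW09} found a non-zero mixed correlator in a different lattice model at finite $m$. Eq.~(\ref{res2}) says only that it is subleading in ours.

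To conclude, we suggest measuring $\Delta$ along parallel tracks, either in the automata of Refs.~\cite{LW09,EKW} or by dragging a single vortex or colloid across a disordered plane. The first test needs no fit: the normalized correlators of the longitudinal and transverse forces should be the same function of the distance $b$ between the tracks, equal to the fraction of the path which they share. The second is to vary the stiffness of the trap and compare the range of this function with (\ref{zl}). For $N=2$, an algebraic tail, together with frequent crossings of the two paths, would identify the FP above $\zeta=4/3$.

\begin{thebibliography}{99}
\bibitem{review} K.~J. Wiese, Rep. Prog. Phys. \textbf{85} (2022) 086502.
\bibitem{LW07} P. Le Doussal and K.~J. Wiese, EPL \textbf{77} (2007) 66001.
\bibitem{LW09} P. Le Doussal and K.~J. Wiese, Phys. Rev. E \textbf{79} (2009) 051105, arXiv:0808.3217.
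\bibitem{RLW} A. Rosso, P. Le Doussal and K.~J. Wiese, Phys. Rev. B \textbf{75} (2007) 220201.
\bibitem{exp} P. Le Doussal, K.~J. Wiese, S. Moulinet and E. Rolley, EPL \textbf{87} (2009) 56001; C. ter Burg, F. Bohn, G. Durin, R.~L. Sommer and K.~J. Wiese, Phys. Rev. Lett. \textbf{129} (2022) 107205.
\bibitem{middleton} A.~A. Middleton, Phys. Rev. Lett. \textbf{68} (1992) 670.
\bibitem{EK} D. Erta\c{s} and M. Kardar, Phys. Rev. Lett. \textbf{73} (1994) 1703; Phys. Rev. B \textbf{53} (1996) 3520.
\bibitem{EKW} F. El\'ias, A.~B. Kolton and K.~J. Wiese, \emph{Depinning and flow of a vortex line in an uniaxial random medium}, arXiv:2204.09003.
\bibitem{rivers} A.~E. Scheidegger, Bull. Int. Assoc. Sci. Hydrol. \textbf{12} (1967) 57; O. Narayan and D.~S. Fisher, Phys. Rev. B \textbf{49} (1994) 9469.
\bibitem{sticky} R. Sun and J.~M. Swart, Ann. Probab. \textbf{36} (2008) 1153; C. Howitt and J. Warren, Ann. Probab. \textbf{37} (2009) 1237.
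\bibitem{EZ} A. Eberle and R. Zimmer, \emph{Sticky couplings of multidimensional diffusions with different drifts}, arXiv:1612.06125.
\bibitem{walks} F. Spitzer, \emph{Principles of Random Walk} (Springer, 1976); D. Aldous and J.~A. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs} (monograph, 2002), Chaps.~2 and 3.
\end{thebibliography}
\end{document}
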